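# The inverse volcano problem over $\mathbb F_{p^k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambury, Campagna and Pazuki proved that every abstract volcano is a component of an ordinary isogeny graph over some prime field, and that this fails over fields $\mathbb F_{p^2}$. They asked how many exceptions there are over non-prime fields, and what shape they have. We answer both questions for every fixed degree $k$. Apart from two explicit families of 2-volcanoes, the exceptions form a finite, effectively computable set. There are none if $k=1$, finitely many but at least one if $k>1$ is odd, and infinitely many if $k$ is even. We list them all for $k=3$ and $k=4$. We also prove unconditionally the existence results that Ghitza, Gupta and Kortge obtained from a Cohen–Lenstra type hypothesis.

## 1. Introduction

Let $\ell\neq p$ be primes and let $q$ be a power of $p$. The graph $G_\ell(\mathbb F_q)$ has the ordinary $j$-invariants in $\mathbb F_q$ as vertices and the $\ell$-isogenies as edges. We discard the components containing $0$ or $1728$.

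Following [GGK], a *crater* is one of these graphs:

- $I_1$: one vertex and no edge;
- $R_1$: one vertex with one loop;
- $R_2$: two vertices joined by one edge;
- $S_n$: a cycle of length $n$, where $S_1$ has two loops and $S_2$ has a double edge.

A loop adds 1 to the degree. For a crater $C$ and $d\ge1$, the *volcano* $(C,\ell,d)$ is obtained by attaching trees to $C$ so that all leaves are at distance $d$ from $C$ and all other vertices have degree $\ell+1$. The graph determines the triple. We always assume $d\geq 1$, since depth $0$ is settled in [GGK].

A volcano *occurs in degree $k$* if it is isomorphic to a component of $G_\ell(\mathbb F_{p^k})$ for some prime $p\ne\ell$. Otherwise it is *missing*. Throughout,
$$r=v_\ell(k).$$

(In [GGK] only the vertices $0$ and $1728$ are deleted. The extra pieces this leaves are isolated vertices or have a vertex of degree $\ell$, so the problem is the same.)

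### Previous results

Bambury, Campagna and Pazuki [BCP] proved that every volcano occurs in degree 1, and that $(S_2,2,1)$ is missing in degree 2. They asked: "how many exceptions can occur? Infinitely many or not? Do they come up with a specific shape?"

The best results so far are those of Ghitza, Gupta and Kortge [GGK]. They give a class group criterion and prove occurrence when $d$ is large compared with $r$. They settle the crater $R_1$. They also give non-occurrence results for $\ell=2$, including the infinite family (E1) below. Their summary table leaves six cases unresolved:

| Crater | Range | Status in [GGK] |
|---|---|---|
| $I_1$ | $\ell\ge3$, $r\ge d$ | conditional on modified Cohen–Lenstra heuristics |
| $R_2$ | $\ell\ge5$, $r\ge d+1$ | conditional on the same |
| $I_1$ | $\ell=2$, $d\ge4$, $r\ge d-1$ | open |
| $R_2$ | $\ell=2,3$, $r\ge d+1$ | open |
| $S_n$ | $\ell\ge3$, $r\ge d$ | open |
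| $S_n$ | $\ell=2$, $d\ge4$, $r\ge d-1$, $n\notin\{1,2,3,5,6,7\}$ | open |

### New results

**Theorem 1.** Fix $k\ge1$, a prime $\ell$ and $d\ge1$. The following hold in degree $k$.

**(a)** $(R_2,\ell,d)$ always occurs.

**(b)** $(I_1,\ell,d)$ is missing if and only if $\ell=2$, $d\le2$ and $r\ge1$.

**(c)** $(R_1,\ell,d)$ is missing if and only if $d<r$, or $\ell=3$ and $d=r$.

**(d)** $(S_n,\ell,d)$ is missing in the two cases

- (E1) $\ell=2$, $d\le2$, $r\ge1$;
- (E2) $\ell=2$, $d=3$, $r\ge2$, $n$ odd.

Outside these two cases, it occurs whenever
$$n\ \ge\ 2\ell^r(r+6).$$

**(e)** $(S_n,\ell,d)$ occurs for all $n$ if $r=0$, or $d\ge r+2$, or $\ell$ is odd and $d=r+1$.

**(f)** $(S_n,\ell,d)$ is missing if $n\le r-d+1$.

A volcano that occurs in degree $k$ does so for a set of primes $p$ of positive lower density.

The main new result is the existence statement in (d). Parts (a) and (b) close the first four rows of the table. Part (f) is new for odd $\ell$. Parts (c) and (e), the obstructions in (b) and (d), and the density statement appear in [GGK]. We include short proofs of these too.

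**Corollary 2.** For each $k$, the missing volcanoes are those in (E1) and (E2), together with a finite, effectively computable set. Each member of that set has $\ell\mid k$, $d\le r+1$, and fewer than $2\ell^r(r+6)$ crater vertices. The number of missing volcanoes is zero for $k=1$, finite and nonzero for odd $k>1$, and infinite for even $k$.

For general $k$ we give an algorithm for the finite set, not a closed formula. The next result shows that the set is irregular.

**Theorem 3.** In degree 3, exactly four volcanoes are missing:
$$(R_1,3,1),\quad (S_1,3,1),\quad (S_2,3,1),\quad (S_4,3,1).$$
In degree 4, the missing volcanoes are exactly:

- $(R_1,2,1)$;
- $(I_1,2,d)$ and $(S_n,2,d)$ with $d\le2$ and $n$ arbitrary;
- $(S_n,2,3)$ with $n$ odd or $n\in\{2,6\}$.

**A correction.** The summary table of [GGK] lists $(I_1,2,3)$ and all $(S_n,2,3)$ as missing when $r\ge2$. That entry is too broad. Over $\mathbb F_{5^4}$, trace $2$ gives $2^2-4\cdot5^4=-39\cdot2^6$, and a prime above $2$ has order $4$ in the class group of discriminant $-39$. By Kohel's theorem, $(S_4,2,3)$ occurs in degree 4. Our proofs use no result of [GGK].

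### Method

The approach has a parallel in the work of Lei and Müller [LM]. They add $p$-power level structure to ordinary $\ell$-isogeny graphs in characteristic $p$. The resulting tower is described by *voltages*, the $p$-adic units by which isogenies act on Tate modules. They realise a prescribed crater by first arranging relations in a ray class group and then letting Chebotarev's theorem supply a prime.

To see the parallel, exchange the roles of $p$ and $\ell$. Suppose both primes split in the CM field, and let $\mathfrak p\mid p$. A Frobenius element $\alpha$ over $\mathbb F_{p^k}$ satisfies $(\alpha)=\mathfrak p^k$. So $\alpha$ and $\bar\alpha$ give two closed walks of length $k$ in a $p$-isogeny crater in characteristic $\ell$. Their voltages in the Lei–Müller tower are the images of $\alpha$ and $\bar\alpha$ in $\mathbb Z_\ell^\times$. The depth of the $\ell$-volcano over $\mathbb F_{p^k}$ is the valuation of the difference of these voltages. We first construct a relation $\mathfrak a^k=(\alpha)$ with the right voltages, and only then choose $p$.

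The difficulty is that the crater $S_n$ allows only finitely many CM fields. When $d\le r$, one of them must have class number divisible by $\ell^{r-d+1}$, even if $n$ is a large prime. We overcome this with discriminants of the form
$$(\ell^i+\ell^j-cz^m)^2-4\ell^{i+j}.$$
Producing ideal classes from discriminants $x^2-4z^m$ goes back to Nagell [Na]. The idea of using two norm relations for one discriminant appears in Yamamoto [Ya].

## 2. Reduction to a norm equation

Let $D=f^2D_K$ be a negative discriminant, with field $K$, order $\mathcal O_D=\mathbb Z+f\mathcal O_K$, and field class number $h_K$. Suppose $D<-4$ and $\ell\nmid f$. Let $\mathfrak l$ be a prime of $\mathcal O_D$ above $\ell$. We say that $D$ has *type*

- $I_1$ if $\ell$ is inert;
- $R_1$ or $R_2$ if $\ell$ ramifies and $\mathfrak l$ is principal or non-principal, respectively;
- $S_n$ if $\ell$ splits and $\mathfrak l$ has order $n$ in $\operatorname{Pic}(\mathcal O_D)$.

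We use two standard theorems.

**Kohel** ([Ko]; [Su, Theorem 7]). Each component of $G_\ell(\mathbb F_q)$ is a volcano, possibly of depth 0. Its crater vertices have a common endomorphism ring $\mathcal O_D$, and the crater is the type of $D$. The depth is $\frac12v_\ell\big((t^2-4q)/D\big)$, where $\pm t$ is the trace of Frobenius. Also, an $\ell$-isogeny does not change the prime-to-$\ell$ part of the conductor.

**Waterhouse** ([Wa, Theorems 4.1 and 4.2]). Let $t^2<4q$ and $p\nmid t$, and let $\pi$ be a root of $X^2-tX+q$. Every order of $\mathbb Q(\pi)$ containing $\pi$ is the endomorphism ring of an ordinary elliptic curve over $\mathbb F_q$ with trace $t$.

For $\alpha=(x+y\sqrt D)/2\in K$, put
$$\delta(\alpha)=v_\ell(y).$$
Since $\ell\nmid f$, an element $\alpha\in\mathcal O_K$ has $\delta(\alpha)\ge s$ exactly when $\alpha\in\mathbb Z+\ell^s\mathcal O_K$. If $\ell$ splits, we may embed $K$ in $\mathbb Q_\ell$. For $\alpha\in\mathcal O_K$ of norm prime to $\ell$ we then have
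$$\delta(\alpha)=v_\ell(\bar\alpha/\alpha-1).\tag{1}$$

**Lemma 4.** Let $\alpha\in\mathcal O_K$ have norm prime to $\ell$, with $\delta(\alpha)\ge1$, and let $h\geq1$. Then
$$\delta(\alpha^h)=\delta(\alpha)+v_\ell(h),$$
except possibly when $\ell=2$, $\delta(\alpha)=1$, $D_K$ is odd and $h$ is even.

*Proof.* Write $\alpha=a+b\omega$ with $\omega=(D_K+\sqrt{D_K})/2$. Then $\ell\mid b$ and $\ell\nmid a$. It suffices to treat the cases $\ell\nmid h$ and $h=\ell$.

We have $\alpha^h\equiv a^h+ha^{h-1}b\omega\pmod{b^2}$, which settles $\ell\nmid h$. If $h=\ell$ is odd, the same congruence holds modulo $\ell b^2$, which settles that case. If $h=\ell=2$, then $\delta(\alpha^2)=\delta(\alpha)+v_2(\operatorname{Tr}\alpha)$. The trace $2a+bD_K$ has valuation 1 whenever $4\mid bD_K$. ∎

Call $\alpha\in\mathcal O_D$ an *$m$-witness* if

- its norm $N\alpha$ is an $m$-th power prime to $\ell$, and
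- $\gcd(\operatorname{Tr}\alpha,N\alpha)=1$.

The second condition says that $\alpha$ and $\bar\alpha$ are coprime in $\mathcal O_K$. Hence powers of witnesses are witnesses, and an $m$-witness generates the $m$-th power of an ideal of $\mathcal O_K$.

The next statement is an element-wise form of the criterion in [GGK].

**Proposition 5.** The following are equivalent.

1. $(C,\ell,d)$ occurs in degree $k$.
2. For some $D$ of type $C$, there is an $\ell^r$-witness $\alpha\in\mathcal O_D$ with $\delta(\alpha)=d$.
3. $(C,\ell,d)$ is a component of $G_\ell(\mathbb F_{p^k})$ for a set of primes $p$ of positive lower density.

*Proof.* Clearly 3 implies 1. For 1 ⇒ 2, take the Frobenius endomorphism of a curve on the crater and apply Kohel's theorem.

Assume 2. Replace $\alpha$ by $\alpha^{k/\ell^r}$. This is a $k$-witness, and it still has $\delta=d$ by Lemma 4. Write $\alpha\mathcal O_K=\mathfrak a^k$.

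Since $(\operatorname{Tr}\alpha)^2\equiv4N\alpha\pmod D$, a prime dividing both $f$ and $N\alpha$ would divide $\operatorname{Tr}\alpha$. So $\mathfrak a$ is prime to $M=f\ell^{d+1}$.

By Chebotarev's theorem, a positive density of primes $p$ split in $K$ and have a factor $\mathfrak p$ in the ray class of $\mathfrak a$ modulo $M$. For such a prime, write $\mathfrak p=\beta\mathfrak a$ with $\beta\equiv1\pmod{{}^\times M}$. Then $\pi=\alpha\beta^k$ generates $\mathfrak p^k$, and $\pi\equiv\alpha\pmod{M\mathcal O_K}$. Therefore
$$\pi\in\mathcal O_D,\qquad N\pi=p^k,\qquad \delta(\pi)=d.$$
Also $p\nmid\operatorname{Tr}\pi$, because $\mathfrak p\ne\bar{\mathfrak p}$.

Waterhouse's theorem gives a curve over $\mathbb F_{p^k}$ with trace $\operatorname{Tr}\pi$ and endomorphism ring $\mathcal O_D$. Every curve in its component has discriminant $\ell^{2s}D<-4$ for some $s\geq0$, so the component avoids $0$ and $1728$. By Kohel's theorem it is $(C,\ell,d)$. ∎

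**Lemma 6.** If $D$ has type $S_n$, there are integers $t,y$ with
$$t^2-Dy^2=4\ell^n,\qquad \ell\nmid t,\tag{2}$$
and $|D|<4\ell^n$. Conversely, suppose that $D<-4$, that (2) is solvable, and that $|D|>4\ell^{n'}$ for every proper divisor $n'$ of $n$. Then $D$ has type $S_n$.

*Proof.* When $\ell$ splits, a generator of a positive power $\mathfrak l^{s}$ has norm $\ell^s$ and trace prime to $\ell$. It is not in $\mathbb Z$, so $|D|<4\ell^s$. This proves the first claim.

Conversely, (2) gives $Dy^2\equiv t^2\pmod{4\ell}$, so $\ell\nmid D$ and $\ell$ splits. The element $(t+y\sqrt D)/2$ generates $\mathfrak l^n$ or $\bar{\mathfrak l}^n$. The order of $\mathfrak l$ thus divides $n$, and the size condition excludes proper divisors. ∎

## 3. The main construction

Given $\ell$ and $n$, choose parameters from the following table.

| Case | $e$ | $c$ | $w$ | $d_0$ | Condition on $m$ |
|---|---|---|---|---|---|
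| $\ell$ odd | $1$ or $2$, with $e\equiv n \pmod 2$ | $\ell-1$ | $\ell-1$ | 1 | $\ell$ divides $m$ |
| $\ell=2$, $n$ even | 2 | 3 | 1 | 3 | $2$ divides $m$ |
| $\ell=2$, $n$ odd | 3 | 7 | 2 | 4 | $4$ divides $m$ |

In each case $c\mid\ell^e-1$ and $e\equiv n\pmod2$, and both $nw$ and $ew$ are even. Put
$$i=\frac{n-e}{2},\qquad j=\frac{n+e}{2}.$$

**Proposition 7.** Assume $i>d_0$. Let $m\geq1$ be as in the table, and let $z\ge1$ be prime to $\ell(\ell^e-1)$. Put
$$t=\ell^i+\ell^j-cz^m,\qquad D=t^2-4\ell^n,$$
and assume $-D>4\ell^{n/2}$. Then $D$ has type $S_n$, and $\mathcal O_D$ contains an $mnw$-witness $\alpha$ with $\delta(\alpha)=d_0$.

*Proof.* Since $\ell\nmid t$, Lemma 6 shows that $D$ has type $S_n$. Put
$$\pi=\frac{t+\sqrt D}{2},\qquad \gamma=\pi-\ell^i.$$
Then $\mathcal O_D=\mathbb Z[\pi]$ and $N\pi=\ell^n$.

*Step 1: a second norm relation.* We compute
$$N\gamma=\ell^n-t\ell^i+\ell^{2i}=c\,\ell^iz^m,$$
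$$\operatorname{Tr}\gamma=cs,\qquad\text{where } s=\ell^i\,\frac{\ell^e-1}{c}-z^m.$$
The integer $s$ is prime to $z$. The characteristic equation of $\gamma$ shows that
$$\theta:=\gamma^2/c=s\gamma-\ell^iz^m$$
lies in $\mathcal O_D$. Its norm is $\ell^{2i}z^{2m}$. Its trace $cs^2-2\ell^iz^m$ is prime to $z$. Hence $\theta$ and $\bar\theta$ have no common prime factor outside $\ell$.

Define
$$\alpha=\theta^{nw/2}\,\pi^{-iw}\in\mathcal O_D[1/\ell].$$
Then $N\alpha=z^{mnw}$.

*Step 2: $\alpha$ is a witness.* By Hensel's lemma, $X^2-tX+\ell^n$ has a unit root $u\in\mathbb Z_\ell$, and $u\equiv t\pmod{\ell^n}$. Embed $K$ in $\mathbb Q_\ell$ so that $\bar\pi=u$ and $\pi=\ell^n/u$. Then
$$\gamma=-\ell^i\,\frac{u-\ell^j}{u},\qquad \bar\gamma=u-\ell^i.$$
Since $nw$ is even, we obtain
$$\alpha=c^{-nw/2}(u-\ell^j)^{nw}u^{-jw},\qquad \bar\alpha=c^{-nw/2}(u-\ell^i)^{nw}u^{-iw}.\tag{3}$$
Both are $\ell$-adic units.

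The map $\xi\mapsto(\xi,\bar\xi)$ identifies $\mathcal O_D\otimes\mathbb Z_\ell$ with $\mathbb Z_\ell^2$. Thus $\alpha$ lies in $\mathcal O_D$ and is prime to $\ell$. At primes not above $\ell$, it has the same valuations as $\theta^{nw/2}$. So $\alpha$ and $\bar\alpha$ are coprime, and $\alpha$ is an $mnw$-witness.

*Step 3: the value of $\delta(\alpha)$.* We have $u\equiv-cz^m\pmod{\ell^i}$, and $ew$ is even. So (3) gives
$$\frac{\bar\alpha}{\alpha}=u^{ew}\left(\frac{u-\ell^i}{u-\ell^j}\right)^{nw}\equiv(cz^m)^{ew}\pmod{\ell^i}.$$
Since $i>d_0$, this congruence holds modulo $\ell^{d_0+1}$. The condition on $m$ gives $z^{mew}\equiv1\pmod{\ell^{d_0+1}}$ in each case. Finally, in the three cases respectively,
$$c^{ew}\equiv1-ew\ell\pmod{\ell^2},\qquad c^{ew}=9,\qquad c^{ew}=7^6\equiv17\pmod{32}.$$
In the first case $\ell\nmid ew$. By (1), $\delta(\alpha)$ is $1$, $3$ or $4$ respectively. ∎

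No squarefreeness of $D$ is needed, because the crater is computed in $\mathbb Z[\pi]$ itself.

**Proof of existence in Theorem 1(d).** Suppose that neither (E1) nor (E2) holds. The case $r=0$ and the case $\ell=2$, $r=1$ then fall under part (e), proved in §4.1. In all other cases $m=\ell^r$ satisfies the condition in the table, $m\ge3$, and $d\ge d_0$.

Let $n\ge2m(r+6)$. Since $e\le3$, we have $i\ge m(r+11/2)>d_0$. Put
$$S=\ell^i+\ell^j,\qquad \eta=\ell^{n/2}/S,\qquad X=(S/c)^{1/m}.$$
Then $\ell^{-3/2}\le2\eta\le1$. Since $c<\ell^e$, we also have $X\ge\ell^{i/m}\ge m\ell^{11/2}$.

By convexity of $x^{1/m-1}$, the interval $[X(1-\eta)^{1/m},\,X(1+\eta)^{1/m}]$ has length
$$\frac Xm\int_{1-\eta}^{1+\eta}x^{1/m-1}\,dx\ \ge\ \frac{2\eta X}{m}\ \ge\ \ell^4\ >\ \ell(\ell^e-1).$$
It therefore contains an integer $z\equiv1\pmod{\ell(\ell^e-1)}$. For this $z$ we have $|t|\le\eta S=\ell^{n/2}$, so $-D\ge3\ell^n>4\ell^{n/2}$.

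Proposition 7 gives an $m$-witness $\alpha$ with $\delta(\alpha)=d_0$. By Lemma 4, $\alpha^{\ell^{d-d_0}}$ is an $m$-witness with $\delta=d$. Proposition 5 completes the proof. ∎

## 4. The other existence statements

### 4.1. Witnesses that are powers

Let $D$ have any type, and let $s\ge1$. Put $b=\ell^s$ if $\ell$ is odd, and $b=2^{s-1}$ if $\ell=2$. Choose $a\in\{1,2\}$ so that $\beta=a+b\sqrt D$ has odd norm. Then $\beta$ is a 1-witness with $\delta(\beta)=s$.

By Lemma 4, $\beta^{\ell^r}$ is an $\ell^r$-witness with $\delta=r+s$, unless $\ell=2$, $s=1$, $r\ge1$ and $D$ is odd. We apply this three times.

- $D=1-4\ell^n$ has type $S_n$ by Lemma 6. This proves (e). These discriminants are also used in [BCP].
- $D=-4\ell$ has type $R_1$. So $(R_1,\ell,d)$ occurs for $d>r$.
- $D=-11$ has type $I_1$ for $\ell=2$. So $(I_1,2,d)$ occurs when $r=0$.

For existence in (c), it remains to treat $d=r\ge1$ with $\ell\ne3$. Take $D=-4\ell$. Let $\beta=1+\sqrt{-2}$ if $\ell=2$, and $\beta=2+\sqrt{-\ell}$ if $\ell\ge5$. This is a 1-witness.

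The coefficient of $\sqrt{-\ell}$ in $\beta^\ell$ is $2$ in the first case. In the second it is congruent to $2^{\ell-1}\ell$ modulo $\ell^2$. So $\delta(\beta^\ell)=1$, and Lemma 4 gives $\delta(\beta^{\ell^r})=r$.

### 4.2. The craters $I_1$ and $R_2$

Choose $x$ from the following table. There $b$ is a positive quadratic non-residue modulo $\ell$, and $\Delta=(x^2-4)/\ell^{2d}$.

| Crater | Range | $x$ | $\Delta$ |
|---|---|---|---|
| $I_1$ | $\ell$ odd | $2+b\ell^{2d}$ | $\equiv4b\pmod{\ell}$ |
| $I_1$ | $\ell=2$, $d=3$ | $18$ | $=5$ |
| $I_1$ | $\ell=2$, $d\ge4$ | $2+5\cdot2^{2d-2}$ | $\equiv5\pmod 8$ |
| $R_2$ | $\ell$ odd | $2+\ell^{2d+1}$ | $\equiv4\ell\pmod{\ell^2}$ |
| $R_2$ | $\ell=2$ | $2+2^{2d+1}$ | $\equiv8\pmod{16}$ |

In every row, $\Delta$ is an integer congruent to $0$ or $1$ modulo 4. Take $z\equiv1\pmod{x\ell^{2d+2}}$ so large that
$$D=\frac{x^2-4z^k}{\ell^{2d}}<-4\ell.$$
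Then $D\equiv\Delta\pmod{4\ell^2}$. So $D$ is a discriminant with conductor prime to $\ell$. The prime $\ell$ is inert in the first three rows and ramified in the last two.

Since $|D|>4\ell$, no element of $\mathcal O_D$ has norm $\ell$. Hence $D$ has the stated type. The element $(x+\ell^d\sqrt D)/2$ has norm $z^k$ and trace $x$, so it is a $k$-witness with $\delta=d$.

This proves (a). Together with §4.1, it proves existence in (b).

## 5. Obstructions

### 5.1. The 2-adic families

Let $\ell=2$ and let $D$ be odd. A witness with $\delta=d$ has the form $a+2^{d-1}b\sqrt D$, with $a,b\in\mathbb Z$ and $b$ odd.

Suppose $r\ge1$. The norm of a $2^r$-witness is an odd square, so
$$a^2-4^{d-1}b^2D\equiv1\pmod 8.$$
For $d=1$ this gives $a^2\equiv2\pmod4$. For $d=2$ it gives $a^2\equiv5\pmod8$. Both are impossible. This proves the obstruction (E1) and completes (b).

For (E2), suppose that $D$ has type $S_n$ with $n$ odd, and that there is a 4-witness with $\delta=3$. Then
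$$a^2+16b^2|D|=z^4,$$
with $a,b,z$ odd and $\gcd(a,z)=1$.

The numbers $(z^2\pm a)/2$ are coprime positive integers with product $4b^2|D|$ and sum $z^2\equiv1\pmod8$. So one of them is $4$ modulo 8, and the other, say $A$, is $5$ modulo 8. By coprimality, $A$ is a square times a product of primes dividing $D$.

Since $n$ is odd, (2) shows that $2$ is a square modulo every prime dividing $D$. These primes are therefore $\pm1$ modulo 8. So $A\equiv\pm1\pmod8$, a contradiction. This completes (d).

### 5.2. Class number obstructions

We use the following bound, valid for integers $B\ge2$:
$$|D_K|\le4B\ \Longrightarrow\ h_K<B.\tag{4}$$
For $B\le3$ the class number is 1. In general, a reduced form has first coefficient $a\le\sqrt{4B/3}$, and for each $a$ there are at most $a$ possible middle coefficients. So $h_K\le2B/3+\sqrt{B/3}$, which is less than $B$ when $B>3$.

Let $\alpha$ be an $\ell^r$-witness with $\delta(\alpha)=d$, where $r\ge1$. Write $\alpha\mathcal O_K=\mathfrak a^{\ell^r}$ and $\mathfrak a^{h_K}=\beta\mathcal O_K$. Then, for a root of unity $\zeta\in K$,
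$$\alpha^{h_K}=\zeta\beta^{\ell^r}.\tag{5}$$

**Proof of (f).** The hypothesis of (f) forces $r\geq1$. Let $D$ have type $S_n$. By (E1) we may assume $d\ge3$ if $\ell=2$, so Lemma 4 applies to $\alpha$.

Embed $K$ in $\mathbb Q_\ell$. Then $(\bar\zeta/\zeta)^{\ell-1}=1$. By Euler's theorem,
$$(\bar\beta/\beta)^{(\ell-1)\ell^r}\equiv1\pmod{\ell^{r+1}}.$$
Raising (5) to the power $\ell-1$ and using (1), we get
$$d+v_\ell(h_K)=\delta\big(\alpha^{(\ell-1)h_K}\big)\ge r+1.\tag{6}$$
Lemma 6 and (4) give $v_\ell(h_K)\le n-1$. Hence $n\ge r-d+2$, which proves (f). ∎

**Proof of the obstruction in (c).** Let $D$ have type $R_1$. Then $\mathcal O_D$ has an element of norm $\ell$, so $|D|\le4\ell$. By (4), $\ell\nmid h_K$.

Suppose $\ell\ne3$. The conditions on $D$ exclude $K=\mathbb Q(\sqrt{-1})$ and $K=\mathbb Q(\sqrt{-3})$, so $\zeta=\pm1$. The element $\beta$ is congruent to a rational integer modulo the ramified prime above $\ell$. Hence $\beta^\ell\in\mathbb Z+\ell\mathcal O_K$. Lemma 4 and (5) now give $d=\delta(\beta^{\ell^r})\ge r$.

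Suppose $\ell=3$. Then $D=-12$ and $h_K=1$. The witness $\alpha$ has even trace and hence odd norm, so $\alpha\equiv1\pmod{2\mathcal O_K}$. After multiplying $\beta$ by a cube root of unity, we may assume $\beta\equiv1\pmod{2\mathcal O_K}$. Then $\zeta=\pm1$, and $\beta=a+b\sqrt{-3}$ with $a,b\in\mathbb Z$ and $3\nmid a$.

The coefficient of $\sqrt{-3}$ in $\beta^3$ is $3b(a^2-b^2)$, which is divisible by 9. Lemma 4 gives $d\ge r+1$. ∎

The density statement is part of Proposition 5, so Theorem 1 is proved.

### 5.3. Proof of Corollary 2

Theorem 1 gives the stated bounds for every missing volcano outside (E1) and (E2). Finiteness follows. If $k>1$ and $\ell\mid k$, then $(S_1,\ell,1)$ is missing by (f). The families (E1) and (E2) are empty for odd $k$, and (E1) is infinite for even $k$.

It remains to decide each of the finitely many triples $(S_n,\ell,d)$ not covered by Theorem 1.

1. List the discriminants $D=f^2D_K$ of type $S_n$. They satisfy $|D|<4\ell^n$.
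2. For each such $D$, find one split prime ideal $\mathfrak p$ in each ray class modulo $f\ell^{d+1}$.
3. Test whether $\mathfrak p^k$ has a generator in $\mathcal O_D$ with $\delta=d$.

By the proof of Proposition 5, the volcano occurs exactly when one of these finitely many tests succeeds. ∎

## 6. Degrees 3 and 4

We prove Theorem 3. By Theorem 1, it remains to decide $(S_n,3,1)$ in degree 3, and $(S_n,2,3)$ with $n$ even in degree 4.

**Large $n$.** Consecutive terms of the sequence $5,7,11,13,\dots$ of integers prime to 6 have ratio at most $11/7$, and $(11/7)^3<4$. So if $m\in\{2,3\}$ and $4Y>5^m$, there is an integer $z\geq5$ prime to 6 with $Y<z^m<4Y$. We use this $z$ in Proposition 7.

- Let $\ell=m=3$ and let $n\ge8$ be even. Take $Y=2\cdot3^i$. Then $t=10\cdot3^i-2z^3$ is even and $|t|<2\cdot3^{n/2}$. Hence $-D\ge8\cdot3^{n/2}-4$.
- Let $\ell=m=3$ and let $n\ge9$ be odd. Take $Y=3^i/2$. Then $t=4\cdot3^i-2z^3$ satisfies $0<t<3^{i+1}$. Hence $-D>3^n$.
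- Let $\ell=m=2$ and let $n\ge10$ be even. Take $Y=2^{i+1}/3$. Then $t=5\cdot2^i-3z^2$ satisfies $|t|<3\cdot2^i$. Hence $-D>7\cdot4^i$.

In each case $i>d_0$ and $-D>4\ell^{n/2}$. The first two cases give a 3-witness with $\delta=1$. The third gives a $2n$-witness, hence a 4-witness, with $\delta=3$.

**Small $n$ that occur.** In each row below, Lemma 6 shows that $D$ has type $S_n$. The witness has $\delta=1$ when $\ell=3$, and $\delta=3$ when $\ell=2$.

| $\ell$ | $n$ | $D$ | $(t,y)$ in (2) | Witness | Norm |
|---|---|---|---|---|---|
| 3 | 3 | $-23$ | $(4,2)$ | $37+6\sqrt{-23}$ | $13^3$ |
| 3 | 5 | $-239$ | $(4,2)$ | $(43+3\sqrt{-239})/2$ | $10^3$ |
| 3 | 6 | $-368$ | $(38,2)$ | $37+6\sqrt{-23}$ | $13^3$ |
| 3 | 7 | $-6632$ | $(46,1)$ | $(69+11\sqrt{-1658})^2$ | $59^6$ |
| 2 | 4 | $-39$ | $(5,1)$ | $1+4\sqrt{-39}$ | $5^4$ |
| 2 | 8 | $-95$ | $(13,3)$ | $71+4\sqrt{-95}$ | $9^4$ |

**Small $n$ that are missing.** The class numbers below are obtained by listing reduced forms.

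Let $\ell=3$ and $n\in\{1,2,4\}$. Then $\mathfrak l^4$ is principal, so $K=\mathbb Q(\sqrt{t^2-324})$ with $0<t<18$ and $3\nmid t$. The possible fields are:

| $-D_K$ | 8 | 11 | 20 | 35 | 56 | 68 | 155 | 203 | 260 | 299 | 308 | 323 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $h_K$ | 1 | 1 | 2 | 2 | 4 | 4 | 4 | 4 | 8 | 8 | 8 | 4 |

But (6), with $d=r=1$, requires $3\mid h_K$. So these three volcanoes are missing in degree 3.

Let $\ell=2$ and $n\in\{2,6\}$. Then $\mathfrak l^6$ is principal, so $K=\mathbb Q(\sqrt{t^2-256})$ with $t$ odd and $0<t<16$. The possible fields are:

| $-D_K$ | 7 | 15 | 23 | 31 | 87 | 231 | 247 | 255 |
|---|---|---|---|---|---|---|---|---|
| $h_K$ | 1 | 2 | 3 | 3 | 6 | 12 | 6 | 12 |

In each case the 2-part of $h_K$ is $2^{g-1}$, where $g$ is the number of primes dividing $D_K$. By genus theory, no ideal class has order 4.

Let $\alpha$ be a 4-witness, with $\alpha\mathcal O_K=\mathfrak a^4$. Then $\mathfrak a^2=\beta\mathcal O_K$ for some $\beta$, and $\alpha=\pm\beta^2$. Since $N\beta$ is an odd square, $\bar\beta/\beta=N\beta/\beta^2$ is a square in $\mathbb Z_2^\times$. So $\bar\alpha/\alpha$ is a fourth power in $\mathbb Z_2^\times$, and (1) gives $\delta(\alpha)\ge4$. Hence $(S_2,2,3)$ and $(S_6,2,3)$ are missing in degree 4. ∎
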